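# Carrier Sensing on an Infinite Wireless Ground

Claude

*Autonomous unpublished manuscript*

**Abstract.** Links arrive as a Poisson rain on $\mathbb R^d$, send a file at the Shannon rate that interference allows, and leave. Baccelli, Feng and Foss gave numerical evidence, on compact windows, that sensing the channel can stabilize such a network when immediate access cannot. They asked what happens in infinite space and under back-off rules of the CSMA type. We determine the exact stability threshold on $\mathbb R^d$ for ideal CSMA with energy detection. It is given by a quadratic variational problem that involves only the attenuation function. Below the threshold there is a stationary regime with exponential tails. Above it the backlog grows linearly, provided that the attenuation decays at most exponentially. Two consequences follow. Energy detection has a strictly larger threshold than immediate access if and only if the Fourier transform of the attenuation takes a negative value. At low signal-to-noise ratio, no scheduling discipline has a larger threshold than energy detection. For the parameters simulated by Baccelli, Feng and Foss, sensing raises the sustainable arrival rate on the plane from at most $0.230$ to more than $0.299$.

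## I. Introduction

### A. Background

A wireless link that waits for a quiet channel loses time, but it spares its neighbours some interference. Whether the second effect outweighs the first is the basic design question behind carrier-sense multiple access (CSMA). Baccelli, Feng and Foss [1] proposed to decide it by the dynamic capacity, which is the largest space-time intensity of arrivals that the network can sustain.

They proved that their model has a stability threshold on a compact window. The threshold is expressed through the mean service time of a regeneration block, and their simulations indicate that it is largest at a positive exclusion radius. This leaves three questions.

- Can the gain be proved for large networks, and for which propagation laws does it occur?
- What happens on the whole space, where there are no regeneration blocks (Open Problem 2 of [1])?
- What happens when access is decided by sensing and random back-off, as in CSMA, rather than by order of arrival (Open Problem 5 of [1])?

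We answer the three questions together for a back-off discipline, under the usual idealization that contention reaches equilibrium between transmissions.

### B. Taxonomy and Motivations

The following disciplines share the same arrivals. They differ in the choice of the customers that transmit.

*Immediate access.* Everybody transmits. Sankararaman and Baccelli [2] found the threshold on a torus. As the torus grows, it tends to
$$\lambda_0=\frac{bs}{\bar h\,a},\qquad a=\int_{\mathbb R^d}l(\|x\|)\,dx .$$
Here $b$ is the bandwidth, $s$ the signal power, $\bar h$ the mean file size and $l$ the attenuation function. Related models on infinite grids are treated in [3], [4].

*Exclusion balls with local first-come-first-served (FCFS) order.* A customer waits for all earlier customers whose balls meet its own. This is Poisson hail, with constant service rates in [5] and Shannon rates in [1].

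*Exclusion balls with back-off.* Customers compete through random timers, and the set of transmitters follows a hard-core Gibbs law [6], [7]. Bonald and Feuillet [8] showed that this is throughput optimal on finite conflict graphs when each flow runs its own timer. Bouman, Borst and van Leeuwaarden [9] obtained a continuum version on compact spaces. In both works a transmitter is served at a constant rate. A static analysis on the plane, based on Matérn processes, is given in [10].

*Energy detection with back-off.* A radio does not measure distances to its neighbours. It measures the total power that it receives, and defers when this power is high. With an exponentially distributed detection threshold, the transmitters follow a Gibbs law whose pair potential is proportional to $l$. This discipline, with Shannon rates, is our main subject. It uses no coordinates, no queue lengths and no messages.

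### C. Contributions

For a bounded Borel set $K$, let
$$\mathcal D(K)=\sup_\mu\Big\{2\mu(K)-\iint l(\|x-y\|)\,\mu(dx)\,\mu(dy)\Big\},\tag{1}$$
where $\mu$ ranges over finite non-negative measures on $K$. Let $\mathcal D$ be the limit of $\mathcal D(K)/|K|$ along large cubes. Theorems 1 and 2 show that the threshold of energy detection on $\mathbb R^d$ is
$$\boxed{\ \lambda_c=\frac{bs}{\bar h}\,\mathcal D\ }$$
in every dimension, at every noise level, and for all values of the protocol parameters. Theorem 3 shows that $\lambda_c\ge\lambda_0$, with equality exactly when $l$ is positive definite. It also shows that, at low signal-to-noise ratio (SNR), $\lambda_c$ is the capacity of the network over all disciplines. Theorem 4 treats back-off with exclusion balls, where the sphere packing density replaces $\mathcal D$.

To our knowledge, this is the first exact threshold for carrier sensing with interference-dependent rates in infinite space. The threshold of the FCFS discipline on $\mathbb R^d$ is not determined here, although our low-SNR upper bound applies to it.

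#### 1) Mathematical Approach

It is known from [8], [9] that CSMA behaves like a maximum-weight scheduler in which a region with backlog $q$ has weight $\omega=\log q$. This does not suffice for Shannon rates, because the protocol ignores the rates when it selects transmitters. We use the weight $\omega^2$ instead. A transmitter that sees a large interference $I$ has a rate proportional to $1/I$, and for every $\beta>0$,
$$\omega^2/I\ \ge\ 2\beta\omega-\beta^2I .$$
Summed over the transmitters, the right-hand side is a multiple of the functional that the Gibbs law maximizes to leading order. This gives a drift inequality with the sharp constant. A localized Lyapunov function then gives exponential bounds in infinite space. The argument needs neither monotonicity nor uniqueness of the Gibbs measure.

The static quantities have a history of their own. The number $\mathcal D(K)$ is the maximum diversity of [11], [12], and Lemma 3(b) below is an instance of the maximum diversity theorem proved there. The number $1/(2\mathcal D)$ is the free-boundary version of the best superstability constant studied by Sütő [14]. The role of the sign of the Fourier transform for dense soft particles is known from [13]–[15]. What is new is that this constant is the stability threshold of a queueing network.

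#### 2) Implications for Wireless Networks

The path-loss models $\min(1,t^{-\alpha})$ and $(1+t)^{-\alpha}$ are often treated as interchangeable, but they give opposite answers here. For the first, energy detection strictly increases the capacity at every SNR. For the second it never does, and at low SNR no other form of spatial regulation does either.

### D. Paper Organization

Section II defines the dynamics. Section III develops the drift inequality and states the main theorems. Section IV evaluates the threshold on examples. Section V treats exclusion balls, and Section VI lists open questions. Theorems 1–3 are proved in the appendix.

## II. Description of the Dynamics

### A. Arrival Process

Customers arrive according to a Poisson process of intensity $\lambda>0$ on $\mathbb R^d\times\mathbb R$. Their file sizes are independent and exponential with mean $\bar h$. As in [9], time is slotted. Slots have length $\tau>0$, and a customer that arrives during a slot joins the system at the start of the next one.

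We write $\eta_n$ for the locally finite configuration of customers at the start of slot $n$, and $\phi_n\subset\eta_n$ for those that are active during that slot. The number of points of $\eta$ in $K$ is $\eta(K)$.

### B. Service Discipline and Service Rate

We write $l(x)$ for $l(\|x\|)$. Logarithms are natural, and $b$, $s$ and the noise power $w$ are positive constants. The interference at $x$ and the Shannon rate are
$$I(x,\phi)=\sum_{y\in\phi\setminus\{x\}}l(x-y),\qquad r(I)=b\log\Big(1+\frac{s}{w+I}\Big).$$
Since files are exponential, an active customer finishes during the slot with probability $p(I)=1-e^{-\tau r(I)/\bar h}$. Put $\sigma=\tau bs/\bar h$ and $w_1=w+s/2+\sigma$. The inequalities $t/(1+t/2)\le\log(1+t)\le t$ and $t/(1+t)\le1-e^{-t}\le t$ give
$$\frac{\sigma}{w_1+I}\le p(I)\le\frac{\sigma}{w+I}.\tag{2}$$
Note that $\lambda_c\tau=\sigma\mathcal D$ and $\lambda_0\tau=\sigma/a$.

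**Definition 1.** An *access process* is a sequence $(\eta_n,\phi_n)$ together with a filtration $(\mathcal F_n)$, such that $\eta_n$ and $\phi_{n-1}$ are $\mathcal F_n$-measurable and the following holds. Given $\mathcal F_n$ and $\phi_n$, the configuration $\eta_{n+1}$ is obtained from $\eta_n$ by deleting each $x\in\phi_n$ independently with probability $p(I(x,\phi_n))$, and adding an independent Poisson process of intensity $\lambda\tau$.

Immediate access is the case $\phi_n=\eta_n$.

Energy detection rests on the following contention rule, with parameters $\theta,\beta>0$. Each silent customer senses the channel at rate $\theta$. It becomes active if the received power is below a fresh exponential threshold of mean $1/\beta$, which happens with probability $e^{-\beta I}$. Each active customer becomes silent at rate $1$. The reversible laws of this rule are the Gibbs measures defined next, with $u=\beta l$.

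**Definition 2.** A law on subsets $\phi\subset\eta$ is a *Gibbs measure* on $\eta$ with potential $u\geq 0$ if, for every bounded Borel set $K$ and every $\psi\subset\eta\cap K$,
$$\mathbb P(\phi\cap K=\psi\mid\phi\setminus K)=\frac{\theta^{|\psi|}e^{-H(\psi)}}{Z},\tag{3}$$
where $Z$ is the normalizing constant and
$$H(\psi)=\sum_{\{x,y\}\subset\psi}u(x-y)+\sum_{x\in\psi,\ y\in\phi\setminus K}u(x-y).$$
The first sum is over pairs of distinct customers. An *energy detection (ED) process* is an access process in which the conditional law of $\phi_n$ given $\mathcal F_n$ is a Gibbs measure on $\eta_n$ with potential $\beta l$.

An infinite configuration may carry several Gibbs measures. Our results hold for every choice among them, including choices that depend on the past.

Applying (3) to a single customer $x\in\eta$ gives, for measurable $g\ge0$,
$$\mathbb E\big[\mathbf 1_{x\in\phi}\,g(\phi\setminus\{x\})\big]=\theta\,\mathbb E\big[\mathbf 1_{x\notin\phi}\,e^{-\beta I(x,\phi)}g(\phi)\big].\tag{4}$$

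### C. Construction of the Model

Suppose that $I(x,\eta)<\infty$ for all $x\in\eta$. Then the right-hand side of (3) is continuous in $\phi\setminus K$ for the product topology on $\{0,1\}^\eta$. Hence every limit point of the Gibbs measures on the finite sets $\eta\cap[-k,k]^d$ is a Gibbs measure on $\eta$. After enumerating $\eta$, these measures form a sequence of measurable maps into a compact metric space, so a limit point can be selected measurably.

Let $Q_L=[0,L)^d$. If $\sup_x\mathbb E\,\eta_0(x+Q_1)<\infty$, the same holds for each $\eta_n$. Under Assumption A1 below, all interferences are then almost surely finite. ED processes therefore exist for every $\lambda$, by induction on $n$.

## III. Stability

### A. Main Assumptions

The first assumption is in force throughout. The other two are used only for instability.

**Assumption A1.** The function $l:[0,\infty)\to[0,\infty)$ is continuous and non-increasing, and $0<a<\infty$.

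**Assumption A2** (at most exponential decay). There is $\kappa_0>0$ such that $l(t+1)\ge\kappa_0\,l(t)$ for all $t\ge0$.

**Assumption A3** (low SNR). $\log(1+s/w)\le s/l(0)$.

When $s=l(0)$, as in the simulations of [1], Assumption A3 reads $s/w\le e-1$.

We call an access process *stable* if, for some $\gamma>0$,
$$\sup_{n,x}\ \mathbb E\exp\big(\gamma\,\eta_n(x+Q_1)\big)<\infty .\tag{5}$$
We call its initial state *light-tailed* if (5) holds with $n$ restricted to $0$. We call the process *unstable* if $\liminf_n\eta_n(K)/n>0$ almost surely, for every large enough cube $K$.

We partition space into cells $K_z=\varepsilon(z+Q_1)$, $z\in\mathbb Z^d$. We always take $1/\varepsilon$ to be an integer with $l(\varepsilon\sqrt d)\ge l_0:=l(0)/2$. Let $l^+_v$ and $l^-_v$ be the supremum and the infimum of $l(x-y)$ over $x\in K_0$, $y\in K_v$. Both arrays are symmetric and summable. We write $q_z=\eta(K_z)$ and $n_z=\phi(K_z)$, and we let
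$$S_z=\mathbb E\sum_{x\in\phi\cap K_z}p(I(x,\phi))$$
be the mean number of departures from cell $z$. For a process, this expectation is conditional on $\mathcal F_n$.

By (2), the sum inside this expectation never exceeds $\sigma/\min(w,l_0)$. Departures are independent given $\phi_n$, and arrivals are Poisson. So every access process satisfies
$$\mathbb E\big[e^{|\eta_{n+1}(K)-\eta_n(K)|}\,\big|\,\mathcal F_n\big]\le C_K\tag{6}$$
for bounded $K$, with a constant that depends on $K$ only through its diameter. Below, $C$ denotes finite constants that may depend on the parameters and on $\varepsilon$, but not on the configuration.

### B. The Variational Constant

Let $\mathcal E(\mu)$ be the double integral in (1). Optimizing over multiples of $\mu$ shows that $\mathcal D(K)=\sup_{\mu\ne0}\mu(K)^2/\mathcal E(\mu)$. Let $\hat l(\xi)=\int l(x)\cos\langle\xi,x\rangle\,dx$.

**Lemma 3.**

(a) *The limit $\mathcal D=\lim_{L\to\infty}L^{-d}\mathcal D(Q_L)$ exists, is finite, and equals $\inf_LL^{-d}\mathcal D(Q_L)$.*

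(b) *For every configuration $\phi$ and every bounded $K$,*
$$\sum_{x\in\phi\cap K}\frac1{l(0)+I(x,\phi)}\le\mathcal D(K).$$

(c) *We have $\mathcal D\ge1/a$, and $\mathcal D\ge1/(a+\hat l(\xi)/2)$ for every $\xi\neq0$. If $\hat l\ge0$ everywhere, then $\mathcal D=1/a$.*

*Proof.* (a) The set function $\mathcal D(\cdot)$ is monotone and translation invariant. It is subadditive because $l\ge0$, and it is at most $1/l_0$ on a cell. Cover $Q_{L'}$ by $\lceil L'/L\rceil^d$ translates of $Q_L$ and let $L'\to\infty$.

(b) Let $\mu$ give mass $m_x=1/(l(0)+I(x,\phi))$ to each $x\in\phi\cap K$. Since $m_xm_y\le(m_x^2+m_y^2)/2$, we have $\mathcal E(\mu)\le\sum_xm_x^2\sum_{y\in\phi\cap K}l(x-y)\le\mu(K)$. Hence $\mathcal D(K)\ge\mu(K)$.

(c) Lebesgue measure on $Q_L$ gives the first bound. The measure with density $1+\cos\langle\xi,x\rangle$ on $Q_L$ has mass $(1+o(1))L^d$ and energy at most
$$\int_{Q_L}(1+\cos\langle\xi,x\rangle)\big(a+\hat l(\xi)\cos\langle\xi,x\rangle\big)dx=\big(a+\hat l(\xi)/2+o(1)\big)L^d .$$
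This gives the second bound.

If $\hat l\ge0$, then $\mathcal E$ is a positive semidefinite form on signed measures. Let $a_t=\int_{\|x\|\le t}l(x)\,dx$. Apply the Cauchy–Schwarz inequality to a measure $\mu$ on $Q_L$ and to Lebesgue measure on $[-t,L+t]^d$. It gives $a_t^2\,\mu(Q_L)^2\le\mathcal E(\mu)\,a\,(L+2t)^d$. Thus $\mathcal D\le a/a_t^2$, and we let $t\to\infty$. ∎

**Lemma 4.** *Let $\mathcal D'<\mathcal D$. For small $\varepsilon$, there is a periodic non-negative array $(\mu_z)_{z\in\mathbb Z^d}$ such that*
$$g_z:=2\mu_z-\mu_z\sum_{z'}l^+_{z-z'}\mu_{z'}$$
*has average at least $\mathcal D'\varepsilon^d$ over a period.*

*Proof.* Fix an admissible cell size $\varepsilon_0$. For integer $L$, choose $\mu$ on $Q_L$ with $2\mu(Q_L)-\mathcal E(\mu)\ge\mathcal DL^d-1$.

Suppose that an $\varepsilon_0$-cell has mass $m>1/l_0$, and multiply $\mu$ on that cell by $t$. The derivative of the objective in $t$ is at most $2m(1-tl_0m)$. So lowering the mass to $1/l_0$ does not decrease the objective, and we may assume that every $\varepsilon_0$-cell has mass at most $1/l_0$.

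Extend $\mu$ periodically. By this mass bound and the summability of $l^+$, the interaction between $Q_L$ and its complement is $o(L^d)$. Hence, for some $L$,
$$2\mu(Q_L)-\int_{Q_L}\int_{\mathbb R^d}l(x-y)\,\mu(dy)\,\mu(dx)>\mathcal D'L^d .$$
Now use cells of size $\varepsilon$ and put $\mu_z=\mu(K_z)$. For $x\in K_z$ and $y\in K_{z'}$ we have $l^+_{z-z'}\le l\big((\|x-y\|-2\varepsilon\sqrt d)^+\big)$. Dominated convergence as $\varepsilon\to0$ completes the proof. ∎

### C. Reduction to a Drift Inequality

We need a summable weight that varies slowly on the scale of a given kernel. The construction is a variant of a device used for infinite particle systems [16].

**Lemma 5.** *Let $k\ge0$ be symmetric and summable on $\mathbb Z^d$, and let $\delta>0$. There is a strictly positive probability vector $\chi$ such that $\sum_vk_v|\chi_{z+v}-\chi_z|\le\delta\chi_z$ for all $z$.*

*Proof.* Choose $m$ with $\sum_{\|v\|>m}k_v\le\delta/8$. The array $\tilde k_v=(4/\delta)k_v\mathbf 1_{\|v\|>m}$ has mass at most $1/2$. Let $\chi$ be proportional to $\sum_{j\ge0}\tilde k^{*j}*e^{-\gamma\|\cdot\|}$. Then $\tilde k*\chi\le\chi$, so the terms with $\|v\|>m$ contribute at most $(\delta/4+\delta/8)\chi_z$. Also $\chi_{z+v}\le e^{\gamma\|v\|}\chi_z$ for all $z,v$, so the other terms contribute at most $\|k\|_1(e^{\gamma m}-1)\chi_z$. Take $\gamma$ small. ∎

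Given a function $f$, we say that the *drift inequality* holds if there are a cell size $\varepsilon$, a strictly positive probability vector $\chi$ and constants $c,C>0$ such that
$$\sum_z\chi_{z-y}f(q_z)\,(\lambda\tau\varepsilon^d-S_z)\ \le\ -c\sum_z\chi_{z-y}f(q_z)+C\tag{7}$$
for every $y\in\mathbb Z^d$ for which the last sum is finite.

**Proposition 6.** *If $\lambda<\lambda_c$, then (7) holds with $f(q)=\log^2(e+q)$, uniformly over configurations $\eta$ and Gibbs measures on $\eta$ with potential $\beta l$.*

*Proof.* Choose $\mathcal D'<\mathcal D$ with $\lambda\tau<\sigma\mathcal D'$. Take $\varepsilon$ and $(\mu_z)$ from Lemma 4. Put $\omega_z=\log(e+q_z)\ge1$, and $\omega(x)=\omega_z$ for $x\in K_z$.

*Step 1: the number of active customers.* Apply (4) with $g=e^{\beta I(x,\cdot)}$ and sum over $x\in\eta\cap K_z$. This gives
$$\mathbb E\sum_{x\in\phi\cap K_z}e^{\beta I(x,\phi)}\le\theta q_z .$$
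An active customer of the cell sees interference at least $l_0(n_z-1)$. Hence $\mathbb E\,e^{\beta l_0(n_z-1)}\le1+\theta q_z$, and Jensen's inequality yields
$$\mathbb E\,n_z\le C\omega_z.\tag{8}$$

In Steps 2–4 we fix a finite set $\Lambda\subset\mathbb Z^d$. Let $K=\bigcup_{z\in\Lambda}K_z$ and $\psi=\phi\cap K$, and let $H$ and $Z$ be as in (3). Put
$$G=\sum_{x\in\psi}\omega(x)-H(\psi).$$
No constant below depends on $\Lambda$.

*Step 2: from rates to energy.* By (2) and the arithmetic-geometric mean inequality,
$$\omega^2p(I)\ge\frac{\sigma\omega^2}{w_1+I}\ge\sigma\big(2\beta\omega-\beta^2(w_1+I)\big).$$
Moreover $\beta\sum_{x\in\psi}I(x,\phi)\le2H(\psi)$. Therefore
$$\sum_{x\in\psi}\omega(x)^2\,p(I(x,\phi))\ge2\sigma\beta\,G-C|\psi|.\tag{9}$$

*Step 3: from energy to the partition function.* Write $\mathbb E'$ for expectation given $\phi\setminus K$. By (3),
$$\mathbb E'\big[Z\theta^{-|\psi|}e^{-G}\big]\le\sum_{\psi'\subset\eta\cap K}\ \prod_{x\in\psi'}e^{-\omega(x)}=\prod_{z\in\Lambda}\Big(1+\frac1{e+q_z}\Big)^{q_z}\le e^{|\Lambda|}.$$
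By Jensen's inequality,
$$\mathbb E'G\ge\log Z-|\log\theta|\,\mathbb E'|\psi|-|\Lambda|.\tag{10}$$

*Step 4: a lower bound on $Z$.* Keep in $Z$ only the subsets with exactly
$$k_z=\min\big(q_z,\lfloor\mu_z\omega_z/\beta\rfloor\big)$$
customers in each cell $z\in\Lambda$. The array $\mu$ is bounded, so $q_z<\mu_z\omega_z/\beta$ is possible only for bounded $q_z$. Hence $0\le\mu_z\omega_z/\beta-k_z\le C$. Using $\binom qk\ge(q/k)^k$ for $k\geq 1$, we get
$$\log\Big[\theta^{k_z}\binom{q_z}{k_z}\Big]\ge\frac{\mu_z\omega_z^2}{\beta}-C\omega_z^{3/2}.$$
This bound also holds when $k_z=0$. Since $\omega_z\omega_{z'}\le(\omega_z^2+\omega_{z'}^2)/2$, each retained subset has energy
$$H\le\frac1{2\beta}\sum_{z\in\Lambda}\omega_z^2\,\mu_z\sum_{z'}l^+_{z-z'}\mu_{z'}+C\sum_{z\in\Lambda,\,z'\notin\Lambda}l^+_{z-z'}\,\omega_z\,n_{z'} .$$
It follows that
$$\log Z\ge\frac1{2\beta}\sum_{z\in\Lambda}g_z\omega_z^2-C\sum_{z\in\Lambda}\omega_z^{3/2}-C\sum_{z\in\Lambda,\,z'\notin\Lambda}l^+_{z-z'}\,\omega_z\,n_{z'} .$$
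The same bound holds for each translate of the array $\mu$. Averaging over a period allows us to replace $g_z$ by $\mathcal D'\varepsilon^d$. Combining this with (8)–(10), we obtain
$$\sum_{z\in\Lambda}\omega_z^2S_z\ \ge\ \sigma\mathcal D'\varepsilon^d\sum_{z\in\Lambda}\omega_z^2-C_1\sum_{z\in\Lambda}\omega_z^{3/2}-C_1\sum_{z\in\Lambda,\,z'\notin\Lambda}l^+_{z-z'}\,\omega_z\,\omega_{z'} .\tag{11}$$

*Step 5: removing the boundary term.* Let $3c=(\sigma\mathcal D'-\lambda\tau)\varepsilon^d>0$. Take $\chi$ from Lemma 5 with $k=l^+$ and $\delta=c/C_1$. By translation, it suffices to treat $y=0$.

Apply (11) to the finite sets $\Lambda=\{z:\chi_z>t\}$ and integrate over $t>0$. The last sum becomes
$$\sum_{z,z'}l^+_{z-z'}(\chi_z-\chi_{z'})^+\omega_z\omega_{z'}\le\frac12\sum_{z,z'}l^+_{z-z'}|\chi_z-\chi_{z'}|\,\omega_z^2\le\delta\sum_z\chi_z\omega_z^2 .$$
Finally, $C_1\omega^{3/2}\le c\,\omega^2+C$. This proves (7). ∎

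The next proposition turns (7) into exponential bounds. The passage from a negative drift to an exponential moment is classical [17]. The additional difficulty in infinite space is that a localized Lyapunov function can be large because of a distant cell, while its drift is positive.

**Proposition 7.** *Let $f:[0,\infty)\to[1,\infty)$ be smooth, increasing, concave and unbounded, with $f'\le1$. An access process that has a light-tailed initial state and satisfies (7) at all times, with fixed $\varepsilon,\chi,c,C$, is stable.*

*Proof.* Let $F(t)=\int_0^tf$, and define
$$U_y(q)=F^{-1}\Big(\sum_z\chi_{z-y}F(q_z)\Big),\qquad\|v\|_y=\Big(\sum_z\chi_{z-y}v_z^2\Big)^{1/2}.$$
At each time $\|q\|_y<\infty$ almost surely, because the $q_z$ have bounded second moments.

*Two inequalities.* The function $f^2\circ F^{-1}$ has the non-increasing derivative $2f'\circ F^{-1}$. So Jensen's inequality gives $\sum_z\chi_{z-y}f(q_z)^2\le f(U_y)^2$. We have $\partial U_y/\partial q_z=\chi_{z-y}f(q_z)/f(U_y)$. Integrating along a segment and using the Cauchy–Schwarz inequality, we get
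$$|U_y(q')-U_y(q)|\le\|q'-q\|_y .\tag{12}$$
The convexity of $t\mapsto e^{\sqrt{1+t}}$ on $[0,\infty)$ gives
$$e^{\|v\|_y}\le e\sum_z\chi_{z-y}e^{|v_z|}.\tag{13}$$
Both inequalities hold for any probability vector in place of $\chi$.

Let $X$ be the increment of $U_y$ between times $n$ and $n+1$. By (6), (12) and (13), we have $\mathbb E[e^{|X|}\mid\mathcal F_n]\le C$. Since $F^{-1}$ is concave and $F''\le1$, (6) and (7) give
$$\mathbb E[X\mid\mathcal F_n]\le\frac{-c\sum_z\chi_{z-y}f(q_z)+C}{f(U_y)} .\tag{14}$$

Choose $\rho$ with $\sum_{\|v\|>\rho}\chi_v\le\chi_0/8$. Call $y$ *good* at time $n$ if $q_z\ge U_y/2$ for some $z$ with $\|z-y\|\le\rho$, and *bad* otherwise.

*Good sites.* For such a $z$, concavity gives $f(q_z)\ge f(U_y)/2$. By (14), there are $c_1,u_0>0$ such that $\mathbb E[X\mid\mathcal F_n]\le-c_1$ whenever $y$ is good and $U_y\ge u_0$. For $0<\gamma\le1$ we have $e^{\gamma t}\le1+\gamma t+\gamma^2e^{|t|}$. Hence, on this event and for small $\gamma$,
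$$\mathbb E[e^{\gamma X}\mid\mathcal F_n]\le1-\gamma c_1/2 .$$

*Bad sites.* The cells within distance $\rho$ of $y$ contribute at most $F(U_y/2)\le F(U_y)/2$ to $F(U_y)$. Also $\chi_0F(q_z)\le F(U_z)$ for every $z$. Let $\bar\chi$ be $\chi$ conditioned on $\|v\|>\rho$. Then
$$F(U_y)\le2\sum_{\|z-y\|>\rho}\chi_{z-y}F(q_z)\le\frac14\sum_z\bar\chi_{z-y}F(U_z).$$
Concavity of $f$ gives $F(2t)\le4F(t)$. Apply (12) with the weights $\bar\chi$ to the arrays $(U_z)$ and $0$. We obtain $2U_y\le\big(\sum_z\bar\chi_{z-y}U_z^2\big)^{1/2}$. By (13),
$$e^{2\gamma U_y}\mathbf 1_{\{y\text{ bad}\}}\le e\sum_z\bar\chi_{z-y}e^{\gamma U_z}.$$

*Conclusion.* Let $m_n=\sup_y\mathbb E\,e^{\gamma U_y}$ at time $n$. The last display gives $\mathbb E[e^{\gamma U_y};\,y\text{ bad}]\le\sqrt{e\,m_n}$. Adding the contributions of the good sites, the bad sites and the event $U_y<u_0$, we find
$$m_{n+1}\le(1-\gamma c_1/2)\,m_n+C\sqrt{m_n}+C .$$
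For small $\gamma$, (12) and (13) show that $m_0<\infty$. So $\sup_nm_n<\infty$. Finally, $F(\chi_0q_y)\le\chi_0F(q_y)\le F(U_y)$, which gives $q_y\le U_y/\chi_0$. Hölder's inequality passes from cells to unit cubes. ∎

### D. Main Stability Results

**Theorem 1.** *Let $\lambda<\lambda_c$.*

(i) *Every ED process with a light-tailed initial state is stable.*

(ii) *There is an ED process, indexed by $n\in\mathbb Z$, whose law is invariant under shifts of time and space. It satisfies (5), and the sojourn time of its typical customer has finite mean.*

**Theorem 2.** *Let $\lambda>\lambda_c$, and assume A2. Then every ED process is unstable, whatever its initial state.*

**Theorem 3.**

(i) *For $\lambda>\lambda_0$, immediate access is unstable, whatever its initial state.*

(ii) *We have $\lambda_c\ge\lambda_0$, with strict inequality if and only if $\hat l$ takes a negative value. In that case, for every $\lambda\in(\lambda_0,\lambda_c)$ and every light-tailed initial state, energy detection is stable and immediate access is unstable.*

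(iii) *Under A3, every access process is unstable for $\lambda>\lambda_c$. Thus energy detection is throughput optimal. If in addition $\hat l\ge0$, no discipline is stable beyond $\lambda_0$.*

Part (i) is the counterpart on $\mathbb R^d$ of the necessary condition of [2]. We include it so that the comparison takes place within a single model.

**Remark 8** (finite windows). The proof of Theorem 1(i) uses only upper bounds on the arrival intensity. It therefore holds, with the same constants, when arrivals are restricted to any window. The proof of Theorem 2 holds in any window that contains a large enough cube. So $\lambda_c$ is also the limiting threshold of large cubic windows, where the Gibbs measure is unique.

**Remark 9** (Poisson hail). The proof of Theorem 3(iii) shows that, under A3, the Shannon rates of the transmitters in $K$ never sum to more than $bs\,\mathcal D(K)$. This bound is deterministic, so it covers continuous time, general file sizes and the FCFS discipline of [1]. In particular, if A3 holds and $\hat l\ge0$, no law of the exclusion radius improves on $\lambda_0$ in the limit of large cubes.

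**Remark 10** (A3 is close to necessary). Let $s=l(0)$ and $s/w>2$, and take $\tau$ so small that $w_1<l(0)$. Then some discipline is stable beyond $\lambda_0$, whatever $l$ is.

To see this, choose $\varepsilon$ with $l(\varepsilon\sqrt d)>w_1$ and split each cell into $k^d$ equal subcells. In each slot, draw one subcell uniformly and independently in each cell, and activate one of its customers, if there is any. The interference in a drawn subcell is bounded by a function of the other draws, whose mean is at most $\varepsilon^{-d}a-l(\varepsilon\sqrt d)+o(1)$ as $k\to\infty$. By (2) and Jensen's inequality, for large $k$ a non-empty subcell has a departure with probability at least some constant larger than $k^{-d}\varepsilon^d\sigma/a$. The latter is its mean number of arrivals at $\lambda=\lambda_0$. So for $\lambda$ slightly above $\lambda_0$, each subcell is dominated by a stable single-server queue.

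## IV. Numerical Evaluations

### A. Estimates of the Stability Threshold

Bounds on $\lambda_c$ require no simulation. By Lemma 3(a), each cube gives an upper bound on $\mathcal D$. Each periodic measure gives a lower bound. In particular, restricting the counting measure of a lattice $\mathcal L$ of density $\varrho$ to large cubes gives
$$\mathcal D\ge\frac{\varrho}{\sum_{x\in\mathcal L}l(x)} .\tag{15}$$

### B. Examples

All the functions below satisfy A1 and A2 when $\alpha>d$.

#### 1) Attenuation Without Gain

The functions $e^{-t}$, $(1+t)^{-\alpha}$ and $(1+t^2)^{-\alpha/2}$ are positive mixtures of the functions $e^{-v t}$ or $e^{-v t^2}$, $v>0$. These have positive Fourier transforms in every dimension. Hence $\lambda_c=\lambda_0$.

#### 2) Attenuation With Gain

Suppose that $l(0)-l(t)=o(t^2)$ as $t\to0$. If $\hat l$ were non-negative, then
$$l(0)-l(x)=(2\pi)^{-d}\int(1-\cos\langle\xi,x\rangle)\,\hat l(\xi)\,d\xi,$$
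and Fatou's lemma would force $\hat l=0$. Hence $\lambda_c>\lambda_0$. This applies to $\min(1,t^{-\alpha})$, and to $(1+t^\alpha)^{-1}$ when $\alpha>2$.

Take $d=2$ and $l(t)=\min(1,t^{-\alpha})$, so that $a=\pi\alpha/(\alpha-2)$. Let $\zeta_\alpha$ be the sum of $\|x\|^{-\alpha}$ over the non-zero points of the triangular lattice of spacing $1$. By (15),
$$\frac{\lambda_c}{\lambda_0}=a\mathcal D\ \ge\ \max_{t\ge1}\frac{2a}{\sqrt3\,t^2\,(1+\zeta_\alpha t^{-\alpha})}.$$

| $\alpha$ | upper bound on $\zeta_\alpha$ | lower bound on $\lambda_c/\lambda_0$ |
|---|---|---|
| 3 | 11.04 | 1.16 |
| 4 | 7.72 | 1.30 |
| 6 | 6.38 | 1.55 |

The simulations of [1] use $\alpha=4$, $s=\bar h=1$, $w=0.05$ and rates in bits, which means $b=1/\log2$ here. For these values,
$$\lambda_0=\frac1{2\pi\log2}=0.2296\ldots,\qquad\lambda_c\ge\frac1{\sqrt{3\zeta_4}\,\log2}>0.299 .$$
For comparison, the simulated threshold reported in [1] for local FCFS with radius $0.5$, on a torus of side $20$, is about $0.25$.

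## V. Back-off With Exclusion Balls

The method also applies to the exclusion balls of [1] when back-off replaces the FCFS order. In Definition 2, take $u(x)=\infty$ for $\|x\|\le2R$ and $u(x)=0$ otherwise, and call the result a *hard-core process*. The construction of Section II-C applies, since $u$ has finite range. On compact spaces and with constant rates, this is the discipline of [9].

Let $P(K)$ be the largest number of points of $K$ at mutual distances greater than $2R$, and put
$$\nu_R=\lim_{L\to\infty}\frac{P(Q_L)}{L^d}=\frac{\Delta_d}{|B(0,R)|},$$
where $\Delta_d$ is the optimal sphere packing density of $\mathbb R^d$. Let $I_R<\infty$ be the supremum of $I(x,\phi)$ over hard-core configurations $\phi$ and points $x\in\phi$.

**Theorem 4.** *Every hard-core process with a light-tailed initial state is stable if $\lambda\tau<\nu_R\,p(I_R)$. Every hard-core process is unstable if $\lambda\tau>\nu_R\,p(0)$.*

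If $l$ vanishes beyond $2R$, the service rate is constant, as in [5]. The two bounds then coincide, and the threshold is exactly $p(0)\Delta_d/(\tau|B(0,R)|)$. In general their ratio tends to $1$ as $R\to\infty$.

*Proof.* For stability, choose $\nu'<\nu_R$ with $\lambda\tau<\nu'p(I_R)$. Repeating an optimal configuration of a large cube, with gaps between the copies, gives a periodic hard-core configuration of density at least $\nu'$ and integer period. For small $\varepsilon$, cells have diameter less than $2R$, and the cells that meet this configuration are at mutual distances greater than $2R$. Their indices form a periodic set $\mathcal P$ of density at least $\nu'\varepsilon^d$.

Let $\Lambda,K,\psi,\omega$ be as in the proof of Proposition 6. Let $k_v=1$ if $K_0$ and $K_v$ are within distance $2R$, and $k_v=0$ otherwise. Consider the non-empty cells of $\mathcal P\cap\Lambda$ that are farther than $2R$ from the complement of $K$. Any choice of one customer in each of them has zero energy. Counting these choices and averaging over the translates of $\mathcal P$, we obtain
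$$\log Z\ge\nu'\varepsilon^d\sum_{z\in\Lambda}\omega_z-C|\Lambda|-\sum_{z\in\Lambda,\,z'\notin\Lambda}k_{z-z'}\,\omega_z .$$
Inequality (10) still holds, now with $H(\psi)=0$ and $|\psi|\le|\Lambda|$. Each active customer leaves with probability at least $p(I_R)$. Therefore
$$\sum_{z\in\Lambda}\omega_zS_z\ge p(I_R)\,\nu'\varepsilon^d\sum_{z\in\Lambda}\omega_z-C|\Lambda|-\sum_{z\in\Lambda,\,z'\notin\Lambda}k_{z-z'}\,\omega_z .$$
Integrate over the level sets of the weight $\chi$ of Lemma 5. The last sum becomes at most $\delta\sum_z\chi_z\omega_z$. For small $\delta$ this gives (7) with $f(q)=\log(e+q)$, and Proposition 7 applies.

For instability, the mean number of departures from a cube $K$ is at most $p(0)P(K)$. This is less than $\lambda\tau|K|$ when $K$ is large, so Corollary 12 of the appendix applies. ∎

Consider again the parameters of [1]. The function $\|x\|^{-4}$ is subharmonic away from the origin. Averaging it over the disjoint exclusion discs gives
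$$I_R\le\frac1{\pi R^2}\int_{\|x\|>R}\|x\|^{-4}dx=R^{-4}.$$
In the plane $\nu_R=1/(2\sqrt3R^2)$. At $R=1.25$ we get $\nu_R\,r(R^{-4})>0.307$, and Theorem 4 gives stability at $\lambda=0.30$ for all $\tau\le0.02$. So exclusion balls, too, stabilize the infinite planar network at a load that immediate access cannot carry.

## VI. Discussion and Open Questions

### A. On the Origin of the Gain

Under immediate access, the transmitters of a congested network are spread like the backlog. Under energy detection they are a small subset of the backlog, so their spatial pattern is free to differ from it. When $\hat l$ has a negative part, a non-uniform pattern has less interference per transmitter than the uniform one. This is the mechanism behind cluster crystals of soft particles [13], [14]. One might fear that such a pattern starves the customers in its gaps. Theorem 1 rules this out, and the reason appears in Step 4 of Proposition 6: the Gibbs law does as well as every translate of the pattern, up to lower-order terms.

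### B. Connection to the Saturation Rule

The dynamics is not monotone, since an extra customer can silence an interferer and thereby help a third customer. Still, the threshold is determined by heavily congested states alone, as it is on compact windows in [1]. This explains why $\lambda_c$ does not depend on $w$, $\theta$, $\beta$ or $\tau$. These parameters can still affect delays, for which we give no useful explicit constants.

### C. Open Problems

1. Does the local FCFS discipline of [1] have a sharp threshold on $\mathbb R^d$?
2. We assumed that contention is in equilibrium in each slot. If back-off runs at finite speed, the transmitters may remain near local optima of (1). How much of the gain survives?
3. We have not shown that the stationary regime is unique. Can it depend on the choice of Gibbs measures?
4. Is the threshold the same for all file size distributions with mean $\bar h$, and what happens at $\lambda=\lambda_c$?
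5. By Remark 10, energy detection need not be optimal at high SNR. Is some other rule based only on sensing optimal there?

## Appendix

### A. Proof of Theorem 1

The function $f(q)=\log^2(e+q)$ satisfies the hypotheses of Proposition 7. So part (i) follows from Propositions 6 and 7.

For part (ii), start an ED process from the empty state. Let $N$ be uniform on $\{0,\dots,k-1\}$ and let $v$ be uniform on $Q_k$, independently of each other and of the process. Let $\Pi_k$ be the law of $(\eta_N-v,\phi_N-v)$. By part (i), these laws are tight for the vague topology. Any limit point $\Pi$ is translation invariant and inherits the exponential bound. A priori $\eta$ may have multiple points under $\Pi$. We regard them as distinct customers, treated exchangeably.

Each $\Pi_k$ has two properties.

- It is invariant under resampling $\phi\cap K$ from (3), for every cube $K$.
- One slot of departures and arrivals changes the law of $\eta$ by at most $1/k$ in total variation.

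Both properties pass to the limit. Test either operation against a bounded continuous function of the configuration in a bounded region. First multiply $l$ by a continuous cutoff that equals $1$ on $[0,t]$ and vanishes beyond $t+1$. The mean of the test function after the operation is then a bounded function of $(\eta,\phi)$. It is continuous at configurations with no point on $\partial K$, hence $\Pi$-almost everywhere.

The cutoff changes the interference in a bounded region by a quantity whose mean tends to $0$ as $t\to\infty$. This is uniform over $\Pi_k$ and $\Pi$, because the mean cell counts are uniformly bounded and $l^+$ is summable. The number of customers in the region is tight, and $p$ is Lipschitz. So the error due to the cutoff vanishes uniformly.

Thus, under $\Pi$, the conditional law $\Gamma(\eta,\cdot)$ of $\phi$ given $\eta$ is almost surely a Gibbs measure, and one slot preserves the law of $\eta$. Drawing $\phi_n$ from $\Gamma(\eta_n,\cdot)$ defines a stationary Markov ED process indexed by $\mathbb Z$. A spatial shift replaces $\Gamma$ by another version of the same conditional law, so the law of the process is translation invariant.

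It remains to study sojourn times. By (3), a customer $x\in\eta_n$ leaves in slot $n$ with conditional probability at least
$$p(I)\,\frac{\theta e^{-\beta I}}{1+\theta e^{-\beta I}},\qquad I=I(x,\eta_n).$$
For bounded $K$, the sequence $\sup_{x\in K}\sum_{y\in\eta_n}l(x-y)$ is finite and stationary, so its lower limit is finite. By the conditional Borel–Cantelli lemma, every customer eventually leaves.

The customers of infinite age at time $n$ are among those present at both times $0$ and $n$. The intensity of the latter tends to $0$, while that of the former is constant in $n$. So there are no customers of infinite age. Every customer comes from the Poisson rain, and the configurations are simple. By Little's law, the mean sojourn time is $\mathbb E\,\eta_0(Q_1)/(\lambda\tau)<\infty$ slots. ∎

### B. A Criterion for Linear Growth

**Lemma 11.** *Let $Y_n\ge0$ be adapted, and let $y_0,\pi>0$ and $0<\rho<1$. Suppose that $\mathbb E[Y_{n+1}\mid\mathcal F_n]\le\rho Y_n$ on $\{Y_n\le y_0\}$, and that $\mathbb P(Y_{n+1}\le y_0/2\mid\mathcal F_n)\ge\pi$ always. Then $\sup_n\rho^{-n}Y_n<\infty$ almost surely.*

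*Proof.* The sequence visits $[0,y_0/2]$ infinitely often. Start from such a visit, at a stopping time $T$. The process $\rho^{-(n-T)}Y_n$, stopped when $Y_n$ first exceeds $y_0$, is a non-negative supermartingale. By the maximal inequality, it is never stopped with conditional probability at least $1/2$. After each failure, start again at the next visit. Almost surely one attempt succeeds, and a non-negative supermartingale is almost surely bounded. ∎

**Corollary 12.** *Consider an access process and a cube $K$. Suppose that, for some $\delta,M>0$, the conditional mean number of departures from $K$ is at most $\lambda\tau|K|-\delta$ whenever $\eta_n(K)\ge M$. Then $\liminf_n\eta_n(K)/n>0$ almost surely.*

*Proof.* Take $Y_n=e^{-\gamma\eta_n(K)}$. For small $\gamma$, the first hypothesis of Lemma 11 follows from (6). The second holds because $\eta_{n+1}(K)$ is at least the Poisson number of new arrivals in $K$. ∎

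### C. Proof of Theorem 2

By Lemma 3(a), every large cube $K$ satisfies $2\delta:=\lambda\tau|K|-\sigma\mathcal D(K)>0$. Translate $K$ so that it contains the origin. By A2 and the monotonicity of $l$, there is $\kappa>0$ such that
$$\kappa\,l(y)\le l(x-y)\le\kappa^{-1}l(y)\qquad(x\in K,\ y\in\mathbb R^d).$$
Let $J(\phi)=\sum_{y\in\phi}l(y)$ and $T(\phi)=\sum_{x\in\phi\cap K}p(I(x,\phi))$. By (2) and Lemma 3(b),
$$T(\phi)\le\sigma\mathcal D(K)\max_{x\in\phi\cap K}\frac{l(0)+I(x,\phi)}{w+I(x,\phi)} .$$
In particular, $T$ is bounded. Since $l(0)+I(x,\phi)\ge\kappa J(\phi)$ for $x\in\phi\cap K$, we can fix $M$ so that $T\le\sigma\mathcal D(K)+\delta/2$ on $\{J>M\}$.

It remains to show that $J\le M$ is unlikely when $\eta(K)$ is large. On this event $\phi(K)\le M':=M/(\kappa\,l(0))$, and every silent customer of $K$ sees interference at most $M/\kappa$. Apply (4) with $g=\mathbf 1_{\{J\le M\}}$ and sum over $x\in\eta\cap K$. The left-hand side is at most $M'+1$. Hence
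$$M'+1\ \ge\ \theta\,e^{-\beta M/\kappa}\,\big(\eta(K)-M'\big)\,\mathbb P(J\le M).$$
So $\mathbb P(J\le M)\to0$ as $\eta(K)\to\infty$, uniformly over configurations and Gibbs measures. For large $\eta(K)$ we therefore have
$$\mathbb E\,T\le\sigma\mathcal D(K)+\delta=\lambda\tau|K|-\delta,$$
and Corollary 12 applies. ∎

### D. Proof of Theorem 3

(i) We have $\varepsilon^d\sum_vl^-_v\to a>\sigma/(\lambda\tau)$ as $\varepsilon\to0$. The Perron root of a symmetric non-negative matrix is at least its average row sum. So, for small $\varepsilon$ and a large discrete cube $\Lambda$, the matrix $(l^-_{z-z'})_{z,z'\in\Lambda}$ is irreducible and has Perron root $\varrho>\sigma/(\lambda\tau\varepsilon^d)$. Let $(v_z)$ be a positive eigenvector for $\varrho$, and put
$$m=\min_{z\in\Lambda}q_z/v_z,\qquad Y=\sum_{z\in\Lambda}e^{-\gamma q_z/v_z}.$$

Under immediate access, each customer of cell $z\in\Lambda$ sees interference at least $\varrho v_zm-l(0)$. If $m$ is large and $q_z/v_z\le m+\sqrt m$, then (2) gives
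$$S_z\le\frac{\sigma v_z(m+\sqrt m)}{\varrho v_zm-l(0)}.$$
As $m\to\infty$, the right-hand side tends to $\sigma/\varrho<\lambda\tau\varepsilon^d$. By (6), for small $\gamma$ and large $m$, each such term of $Y$ contracts in conditional mean by a fixed factor smaller than $1$. After one slot, the other terms have total conditional mean at most $Ce^{-\gamma(m+\sqrt m)}\le Ce^{-\gamma\sqrt m}\,Y$.

A small value of $Y$ forces $m$ to be large, so the first hypothesis of Lemma 11 holds. The second holds because of the Poisson arrivals. Thus every $q_z$ with $z\in\Lambda$ grows at least linearly. Every large cube contains the cells of a translate of $\Lambda$, so the process is unstable.

(ii) The first assertion is Lemma 3(c). The second follows from part (i) and Theorem 1.

(iii) The function $\varphi(t)=s/\log(1+s/t)$ is the logarithmic mean of $t$ and $t+s$, so it is at least their geometric mean. Hence
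$$\varphi'(t)=\frac{\varphi(t)^2}{t(t+s)}\ge1 .$$
Assumption A3 says that $\varphi(w)\ge l(0)$. It follows that $\varphi(w+I)\ge l(0)+I$, that is, $r(I)\le bs/(l(0)+I)$ for all $I\ge0$. By Lemma 3(b), every configuration $\phi$ satisfies
$$\sum_{x\in\phi\cap K}r(I(x,\phi))\le bs\,\mathcal D(K).$$
Since $p\le\tau r/\bar h$, the mean number of departures from $K$ is at most $\sigma\mathcal D(K)$ under any discipline. If $\lambda>\lambda_c$, this is less than $\lambda\tau|K|$ for every large cube, and Corollary 12 applies. ∎
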